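\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\bS}{\mathbf S}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
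\numberwithin{equation}{section}

\begin{document}

\title{On Global Attraction to a Single Solitary Wave\\ for the Klein-Gordon Equation with a Point Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
We study the $\mathbf U(1)$-invariant Klein-Gordon equation on the line with a nonlinearity supported at one point. For polynomial nonlinearities, finite energy solutions are known to approach the set of solitary waves. We prove that each of them approaches the orbit of \emph{one} solitary wave. For an analytic nonlinearity, the same holds if and only if the equation has no time-periodic breather. Breathers exist for some algebraic, asymptotically linear nonlinearities, and for no other analytic ones.
\medskip\\
{\bf R\'esum\'e.} {\sc Attraction globale vers une seule onde solitaire pour l'\'equation de Klein-Gordon avec une non-lin\'earit\'e ponctuelle.}
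Pour une non-lin\'earit\'e analytique, nous montrons que chaque solution d'\'energie finie tend vers l'orbite d'une seule onde solitaire si et seulement s'il n'existe pas de respirateur p\'eriodique. De tels respirateurs n'existent que pour certaines non-lin\'earit\'es alg\'ebriques et asymptotiquement lin\'eaires.

\section{Introduction}

We study the long-time behavior of arbitrary finite energy solutions to
\begin{equation}\label{KG}
\ddot\psi(x,t)=\psi''(x,t)-m^2\psi(x,t)+\delta(x)F(\psi(0,t)),
\qquad F(\psi)=a(|\psi|^2)\psi,\qquad x\in\R,
\end{equation}
where $m>0$, $\psi$ is complex, and $a$ is real. A.~I.~Komech and A.~A.~Komech used this model to test a dynamical reading of Bohr's postulates. In that reading the stationary states are the solitary waves $\phi(x)e^{-i\om t}$, and a quantum transition is a trajectory which leaves one of them at $t=-\infty$ and arrives at another at $t=+\infty$. They proved in \cite{KK06,KK07} that if $a$ is a nonconstant polynomial with a negative leading coefficient, then each solution approaches the set $\bS$ of all solitary waves in local energy seminorms.

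Two questions were left open in \cite{KK06,KK07}. The first is whether a solution selects a particular stationary state or can drift along $\bS$ forever. The second is whether $a$ has to be a polynomial. We answer both.

For smooth $a$ there is no drift, unless the charge is constant along a branch of solitary waves; in that degenerate situation drift can occur. For analytic $a$, the only obstruction to global attraction is a time-periodic breather, and its existence forces $a$ to be algebraic with a limit in $(0,2m)$ at infinity. Such breathers do exist. Thus global attraction fails for some nonlinearities which are strictly nonlinear in the sense of \cite{KK07}.

The closest earlier results are the following.

\noindent{\it i})
The theorem of \cite{KK06,KK07} was extended to a mean field interaction \cite{KK09}, to several oscillators \cite{KK10}, to discrete space-time \cite{C13}, and to a point interaction in $\R^3$ \cite{Ko}; see the survey \cite{CKK}. These papers treat polynomial nonlinearities and prove attraction to a set. Multifrequency waves occur in the first three of these models. We take from \cite{KK06,KK07} the use of omega-limit trajectories and of the Titchmarsh theorem.

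\noindent{\it ii})
For translation-invariant equations, Comech \cite{C21} showed that solutions with compact time spectrum have one frequency if the nonlinearity belongs to a class of algebraic functions. Here algebraicity is a conclusion and not a hypothesis. We obtain it from a common right factor of two functions of a complex variable, an idea which comes from factorization theory \cite{ER,Ng}.

\noindent{\it iii})
Convergence to one solitary wave is known in many models for data close to a stable wave \cite{SW90,BP}. Internal modes are then damped by the radiation of their harmonics, under a hypothesis known as the Fermi golden rule \cite{Si,BP,SW99,BC}. We use this mechanism, but we prove the golden rule where we need it, and we assume neither smallness nor stability. The linearization of \eqref{KG} at solitary waves was studied in \cite{CK}.

\section{Main Results}

We write $\Psi=(\psi,\dot\psi)$.

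\begin{definition}
$\E$ is the Hilbert space $H^1(\R)\oplus L^2(\R)$, and $\E_F$ is the same space with the topology given by the seminorms of $H^1(-R,R)\oplus L^2(-R,R)$, $R>0$.
\end{definition}

Throughout, $F=-\nabla U$, where $U\in C^2(\C)$ depends only on $|\psi|$ and
\begin{equation}\label{below}
U(\psi)\ge A-B|\psi|^2,\qquad B<m.
\end{equation}

\begin{theorem}[\cite{KK06,KK07}]\label{wp}
Let $a\in C^1[0,\infty)$. Each initial state in $\E$ determines a unique solution $\Psi\in C(\R,\E)$. It is bounded in $\E$, and its energy $\frac12\int(|\dot\psi|^2+|\psi'|^2+m^2|\psi|^2)\,dx+U(\psi(0,t))$ is constant.
\end{theorem}

Below, a \emph{finite energy solution} is any bounded solution $\Psi\in C(\R,\E)$; we do not need $a$ to be differentiable at zero. Put $\ka(\nu)=\sqrt{m^2-\nu^2}$ for $|\nu|\le m$, and $\ka(\nu)=0$ for $|\nu|>m$.

\begin{definition}
\begin{enumerate}
\item The set $\bS$ consists of zero and of the states $\Phi=(\phi,-i\om\phi)$ with
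\[
\phi(x)=Ce^{-\ka(\om)|x|},\qquad \om\in(-m,m),\qquad a(|C|^2)=2\ka(\om).
\]
The solution $e^{-i\om t}\Phi$ is a \emph{solitary wave} of frequency $\om$ and \emph{intensity} $s=|C|^2$.
\item A solution \emph{converges to a single solitary wave} as $t\to\pm\infty$ if there are $\Phi_\pm\in\bS$ and real functions $\theta_\pm$ such that
\begin{equation}\label{single}
e^{i\theta_\pm(t)}\Psi(t)\longrightarrow\Phi_\pm\quad\text{in }\E_F,\qquad t\to\pm\infty,
\end{equation}
and $\theta_\pm(t)=\om_\pm t+o(t)$ if $\Phi_\pm\ne0$, where $\om_\pm$ is the frequency of $\Phi_\pm$.
\item A \emph{breather} is a solution of the form
\begin{equation}\label{breather}
\psi=\sum_{j=0}^d c_je^{-\ka(\nu_j)|x|}e^{-i\nu_jt},\qquad
\nu_j=\sigma\Big(1-\frac{2j}d\Big),\quad 0<\sigma<m,\quad d\ge1,\quad c_0c_d\ne0 .
\end{equation}
\end{enumerate}
\end{definition}

A breather is periodic in time and $|\psi(0,t)|$ is not constant, so it does not approach $\bS$ (see Lemma~\ref{limit}).

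\begin{theorem}\label{main}
Let $a$ be real-analytic on $(0,\infty)$, and let $a(e^\xi)$ extend holomorphically to some half-plane $\Re\xi<c$.
\begin{enumerate}
\item If there is no breather, then every finite energy solution converges to a single solitary wave as $t\to\pm\infty$. In any case, it converges in $\E_F$ to the union of $\bS$ and the set of states of breathers.
\item If there is a breather \eqref{breather}, then $a$ is an algebraic function and $\lim_{s\to\infty}a(s)=2\ka(\sigma)\in(0,2m)$.
\item For each $\alpha\in(0,2m)$ there is a strictly decreasing $a$, real-analytic on $[0,\infty)$ and with limit $\alpha$ at infinity, for which a breather exists.
\end{enumerate}
\end{theorem}

The condition on $a(e^\xi)$ holds if $a$ is analytic at zero, and also for finite sums of real powers of $s$. Hence \eqref{single} holds for all polynomials of \cite{KK06,KK07}, for sums of powers with a negative leading term, and for all transcendental $a$ which are analytic on $[0,\infty)$ and satisfy \eqref{below}. The exclusion of drift needs no analyticity.

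\begin{theorem}\label{nodrift}
Let $a\in C^\infty(0,\infty)$. Assume that there is no interval on which
\begin{equation}\label{degenerate}
a(s)=\frac{2ms}{\sqrt{s^2+q^2}}\qquad\text{with a constant }q\ge0 .
\end{equation}
Then every finite energy solution which converges to $\bS$ in $\E_F$ converges to a single solitary wave. Without this assumption the statement is false, even for $U\in C^\infty(\C)$.
\end{theorem}

\begin{corollary}\label{generic}
If $a\in C^\infty(0,\infty)$ is analytic on no interval, then every finite energy solution converges to a single solitary wave as $t\to\pm\infty$.
\end{corollary}

Such functions are generic in $C^\infty$ in the sense of Baire. For nonresonant limits we also obtain asymptotics in the global norm. If $0<a(s)<2m$, define $\om=\om(s)\in(0,m)$ by $2\ka(\om)=a(s)$, and put
\begin{equation}\label{QD}
\begin{gathered}
b=sa'(s),\qquad Q(s)=\frac{s\om}{\ka(\om)},\\
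\Delta(\nu)=x_+x_--b(x_++x_-),\qquad x_\pm=2\ka(\om\pm\nu)-2\ka(\om).
\end{gathered}
\end{equation}
Here $Q$ is the charge of the wave; it equals a constant $q$ exactly when \eqref{degenerate} holds. The function $\Delta$ has at most one zero $\la\in(0,m-\om]$ (Lemma~\ref{one}), which we call the \emph{internal frequency}. We call $s$ \emph{nonresonant} if $0<a(s)<2m$, $a'(s)Q'(s)\ne0$, and either there is no internal frequency or none of $2\om$, $m-\om$, $m+\om$ lies in $\la\Z$. For example, $s$ is nonresonant if $a'(s)<0$ and $\om>m/3$.

\begin{theorem}\label{scatter}
Let $a\in C^\infty(0,\infty)$, and let \eqref{single} hold as $t\to+\infty$, where $\Phi_+\ne0$ has a nonresonant intensity. Then there is a finite energy solution $\Psi_{\rm free}$ of the free Klein-Gordon equation such that
\[
\|\Psi(t)-e^{-i\theta_+(t)}\Phi_+-\Psi_{\rm free}(t)\|_\E\to0,\qquad t\to+\infty .
\]
\end{theorem}

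\begin{remark}
We do not prove that $\theta_\pm(t)-\om_\pm t$ has a limit: \eqref{single} identifies the limiting orbit, not a phase on it. We also leave open the global asymptotics for zero or resonant limits, and the possibility of drift in the case \eqref{degenerate} with $q>0$.
\end{remark}

\noindent
{\bf Strategy of the proof}
An omega-limit $f$ of the trace $\psi(0,t)$ is an entire function of exponential type, and so is $F(f)$. If $|f|$ is not constant, the graph of $a$ is parametrized by meromorphic functions of order at most one. Value distribution theory shows that this curve is rational. The Titchmarsh theorem then reduces $f$ to a trigonometric polynomial.

A drifting solution crosses some interval of intensities infinitely often, so we may choose the place where we observe it. During a crossing, the wave has to exchange energy and charge with the rest of the field. The radiation of a fixed solution dies out, which leaves only slow waves at the thresholds $\pm m$. Since there are two conservation laws, it is enough to control one threshold. We do so by an $L^2$ estimate which is uniform in the duration of the crossing.

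By time reversal, we only consider $t\to+\infty$.

\section{Omega-Limit Trajectories}

Let $\hat v(\nu)=\int e^{i\nu t}v(t)\,dt$, $\Spec v=\supp\hat v$, and $D=i\partial_t$. Thus $k(D)v=\check k*v$, where $k(\nu)=\int e^{i\nu\tau}\check k(\tau)\,d\tau$. Let $\W$ be the algebra of symbols $k$ for which $\check k$ is an $L^1$ function plus a multiple of $\delta$. They define bounded operators in every $L^q$. By Wiener's lemma, a scalar or matrix symbol from $\W$ which is invertible on a closed subset of $\R\cup\{\infty\}$ has there an inverse from $\W$. A \emph{cutoff} is a constant plus a Schwartz function. We fix an even real $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near zero, and put $\zeta_\delta=\zeta(\cdot/\delta)$. The kernel of $2\ka(D)$ is
\begin{equation}\label{bessel}
\frac{mJ_1(m\tau)}\tau=|\tau|^{-3/2}\Re\big(ce^{im|\tau|}\big)+O(|\tau|^{-5/2}),\qquad|\tau|\to\infty .
\end{equation}

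Fix a finite energy solution and put $f(t)=\psi(0,t)$, $g=F(f)$. If $\varphi(x)$ is even and smooth for $x\ge0$, then $P(t)=\int\psi\varphi\,dx$ satisfies
\begin{equation}\label{test}
\ddot P+m^2P=\int_{x\ne0}\psi\varphi''\,dx+2\varphi'(+0)f+\varphi(0)g .
\end{equation}

\begin{lemma}\label{linear}
\begin{enumerate}
\item For all intervals $I$,
\begin{equation}\label{34}
\Big|\int_Ie^{\pm imt}f\,dt\Big|\le C(1+|I|)^{3/4},
\end{equation}
and the same holds for $g$.
\item The function $r=g-2\ka(D)f$ lies in $L^2(\R)$ and has no spectrum in $(-m,m)$.
\item If $k\in\W$ is Lipschitz and vanishes on $[-m,m]$, then $k(D)f\in L^2(\R)$. If $k$ is a cutoff vanishing near $[-m,m]$, then $k(D)f\in H^1(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varphi=|x|e^{-|x|/R}$ in \eqref{test}, multiply by $e^{\pm imt}$ and integrate over $I$. We get the bound $C(R^{3/2}+|I|R^{-1/2})$, and we choose $R=(1+|I|)^{1/2}$. For $g$ use $\varphi=e^{-x^2/R^2}$.

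For $|\nu|<m$ take $\varphi=e^{-\ka(\nu)|x|}$. Then $\ddot P+\nu^2P=g-2\ka(\nu)f$, and so
\begin{equation}\label{ibp}
\int e^{i\nu t}\zeta_T(t)\,(g-2\ka(\nu)f)\,dt=-\int e^{i\nu t}\zeta_T'(t)\,(\dot P-i\nu P)\,dt .
\end{equation}
The $\nu$-derivatives of $P$ and $\dot P$ are bounded uniformly in $t$, locally in $\nu$. Hence the right side tends to zero in $\mathcal D'(-m,m)$ as $T\to\infty$, and $\hat r=0$ there.

For $\nu=\pm\sqrt{m^2+\xi^2}$, $\xi>0$, take the cosine and sine transforms, $\varphi=\cos\xi x$ and $\varphi=\sin\xi|x|$. We get \eqref{ibp} with $g$ and $2\xi f$, respectively, in place of $g-2\ka f$. In the first case $\dot P-i\nu P$ is bounded in $L^2(d\xi)$. In the second case, integration by parts in $x$ shows that it becomes bounded after adding $\pm2if(t)$. The extra term is harmless, since $\zeta_T'f\to0$ in $L^2$. Letting $T\to\infty$ and using $\xi\,d\xi=|\nu|\,|d\nu|$, we obtain
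\[
\int_{|\nu|>m}\big(|\hat g|^2\xi^{-1}+|\hat f|^2\xi\big)|\nu|\,d\nu<\infty .
\]
So each of the bounded functions $r$ and $k(D)f$ differs from a function with the stated properties by a combination of $e^{\pm imt}$. The coefficients vanish by part 1.
\end{proof}

We call a bounded function $\beta$ \emph{radiationless} if it satisfies \eqref{34} and
\[
\Spec\beta\subset[-m,m],\qquad 2\ka(D)\beta=F(\beta).
\]
If in addition $|\beta|$ is constant, then $\beta=0$, or $\Spec\beta$ lies in the set $\{2\ka=a(|\beta|^2)\}$. In the second case $\beta=C_1e^{-i\om t}+C_2e^{i\om t}$, with $|\om|<m$ by \eqref{34}. Constant modulus forces $C_1C_2=0$ or $\om=0$. So $\beta$ is the trace of a solitary wave; we call it \emph{solitary}.

\begin{lemma}\label{limit}
Every sequence $t_n\to\infty$ has a subsequence along which $f(t_n+\cdot)$ converges locally uniformly to a radiationless function $\beta$, called a \emph{limit trace}. If $\beta$ is the trace of a solitary wave or a breather, then $\Psi(t_n)$ converges in $\E_F$ to its initial state. Moreover, $\Psi(t)\to\bS$ in $\E_F$ if and only if all limit traces are solitary.
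\end{lemma}

\begin{proof}
By Lemma~\ref{linear}, $f$ is the sum of an $H^1$ function and a function with all derivatives bounded. So a subsequence converges in $H^1_{\rm loc}$. The functions $r$ and $k(D)f$ of that lemma are uniformly continuous and square integrable, so they tend to zero. Hence $\beta$ is radiationless.

The odd part of $\psi$ is a free wave and decays in $\E_F$ \cite[Section 3]{KK07}. The even part solves the free equation for $x>0$, with the data $\psi=f$, $\psi'=-g/2$ at $x=0$. Regard $x$ as the evolution variable. By d'Alembert's formula and Gronwall's inequality, the state on $(0,R)$ at time $t$ depends continuously on these data in $H^1\oplus L^2$ of $(t-R,t+R)$. Thus $\Psi(t_n+t)$ converges in $\E_F$ to the even solution $\psi_\infty$ with data $\beta$, $-F(\beta)/2$, which is smooth for $x\ge0$. This proves the second claim and the ``if'' part.

If $\Psi(t)\to\bS$, then at each time $\dot\psi_\infty=-i\om\psi_\infty$ with some real $\om$. At $x=0$ this gives $\partial_t|\beta|^2=0$.
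\end{proof}

\section{Classification of Radiationless Functions}

In this section $f$ is a radiationless function of nonconstant modulus, and $g=F(f)=2\ka(D)f$. The functions $f$, $g$ and $h=|f|^2$ extend to entire functions of exponential type. The quotient $q=g/f$ is meromorphic, and the Nevanlinna characteristics $T(r,h)$ and $T(r,q)$ are $O(r)$. For real $t$ with $h(t)>0$ we have $q(t)=a(h(t))$. Inverting $h$ near a noncritical point, we obtain:

\begin{lemma}\label{somewhere}
Every interval contained in $h(\R)$ has a subinterval on which $a$ is analytic.
\end{lemma}

\begin{proposition}\label{classify}
Under the assumptions of Theorem~\ref{main}, $f$ is the trace of a breather \eqref{breather}, $a$ is algebraic, and $a(s)\to2\ka(\sigma)$ as $s\to\infty$.
\end{proposition}

\begin{proof}
{\it Step 1: a common right factor.}
Let $\X$ be the Riemann surface whose points are the irreducible germs of curves in $\C\times\widehat\C$ obtained from the graph of $a$ by analytic continuation, with branch points and poles included \cite{We}. The two coordinates define on $\X$ a nonconstant holomorphic function $P$ and a meromorphic function $R$. The map $(h,q)$ lifts to a nonconstant holomorphic map $w:\C\to\X$, so that
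\[
h=P(w),\qquad q=R(w).
\]
For $\xi$ real or $\Re\xi<c$, let $\Gamma(\xi)\in\X$ be the germ at $\xi$ of the curve $(e^\xi,a(e^\xi))$. Then $P(\Gamma(\xi))=e^\xi$, and $w(t)=\Gamma(\log h(t))$ for real $t$ with $h(t)>0$.

The surface $\X$ is not compact, because of $P$, and not hyperbolic, because of $w$. So we may identify it with $\C$ or $\C\setminus\{0\}$. By the second main theorem \cite{Ha}, for distinct $w_1,\dots,w_n\in\X$,
\begin{equation}\label{smt}
(n-2+o(1))\,T(r,w)\le\sum_{j=1}^nN(r,w_j;w)
\end{equation}
outside a set of $r$ of finite measure, which is empty if $w$ has finite order. Since $N(r,w_j;w)\le N(r,P(w_j);h)=O(r)$, the function $w$ has exponential type.

If $T(r,w)\ne o(r)$, then $P$ and $R$ are rational. Otherwise one of them takes some value at infinitely many points $w_j$. For these points the right side of \eqref{smt} is at most $Cr$ with $C$ independent of $n$, which is impossible.

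\smallskip
{\it Step 2: $w$ is bounded on $\R$, and $P$, $R$ are rational.}
If $\X=\C\setminus\{0\}$, then $w=Ce^{c'z}$, so $P$ and $R$ are rational. As $h$ is bounded on $\R$, $c'$ is imaginary. After a change of coordinate, $w=e^{-i\tau_0z}$ with $\tau_0>0$.

Let $\X=\C$. If $w$ is bounded on $\R$, then it has positive type by the Phragm\'en--Lindel\"of theorem, and we are done. Suppose that it is not. Then $P$ is bounded on the unbounded connected set $w(\R)$, so its order is at least $1/2$ by Wiman's theorem \cite[Chapter 3]{Bo}. By P\'olya's theorem \cite[Theorem 2.9]{Ha}, if $P(w)$ has finite order and $P$ has positive order, then $w$ is a polynomial. Hence $\Gamma(\log h(t))\to\infty$, and so $h(t)\to0$, as $t\to\pm\infty$. In particular $h$ takes some positive value twice, so $w$ is not injective and $\deg w\ge2$. There are two cases.

If $\Gamma$ is injective for $\Re\xi<c$, then Koebe's growth theorem gives $|\Gamma(\xi)|\le C\xi^2$ for real $\xi\to-\infty$. Thus $t^2\le C|\log h(t)|^2$, and $h$ decays exponentially. Then $\hat h$ is analytic and compactly supported, so $h=0$, a contradiction.

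If $\Gamma$ is not injective, then it is periodic with a minimal period $2\pi iN$, and it is a univalent function of $e^{\xi/N}$ in a punctured disc. It is unbounded near the puncture, so it has a pole there. Then $P$ is bounded in a neighborhood of infinity, again a contradiction.

\smallskip
{\it Step 3: the ends of the spectrum.}
For a bounded function $v$ with compact spectrum put $\tp v=\max\Spec v$, with $\tp0=-\infty$. The Titchmarsh theorem \cite[Theorem 4.3.3]{Ho} states that $\tp(v_1v_2)=\tp v_1+\tp v_2$. As $h$ is real and nonconstant, $\tp h>0$. Therefore $\tau_0=\tp w$ is positive in both cases, and $P$ has a pole at infinity, of some order $d$.

Write $R=R_1/R_2$ with polynomials $R_1$, $R_2$, and put $\sigma=\tp f$. We have $R_2(w)g=R_1(w)f$ and $\tp g\le\sigma$. Hence $\deg R_1\le\deg R_2$, and $\alpha=R(\infty)$ is finite. The identity $R_2(w)(g-\alpha f)=(R_1-\alpha R_2)(w)f$ now gives
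\[
\tp\big((2\ka(D)-\alpha)f\big)\le\sigma-\tau_0 .
\]
So $\Spec f\cap(\sigma-\tau_0,\sigma]$ lies in the finite set $\{\nu\in[-m,m]:2\ka(\nu)=\alpha\}$. Thus $\sigma$ is an isolated point of $\Spec f$, $\alpha=2\ka(\sigma)$, and $|\sigma|<m$ by \eqref{34}. The same argument applies to $\bar f$, which has the same $h$ and $q$. As $\Spec f$ is not a point, its lower end is $-\sigma$. Therefore
\[
f=c_0e^{-i\sigma t}+c_de^{i\sigma t}+f_0,\qquad c_0c_d\ne0,\qquad\Spec f_0\subset(-\sigma,\sigma),\qquad0<\sigma<m.
\]
If $\X=\C\setminus\{0\}$, then $R$ is real on the unit circle, so also $R(0)=\alpha$. As $s\to\infty$, the point $\Gamma(\log s)$ leaves every compact subset of $\X$. Hence $a(s)\to\alpha$. The function $a$ is algebraic because $P$ and $R$ are rational.

\smallskip
{\it Step 4: periodicity.}
Write $z=t+iy$. Recall that $\tp v\le\mu$ if and only if $v(z)=O(e^{\mu y})$ uniformly in $t$ as $y\to+\infty$. Thus $h(z)=c_0\bar c_de^{-2i\sigma z}(1+o(1))$. Put $\tau=2\sigma/d$. For large $y$ the function $w$ is close to the pole of $P$, so there is a convergent expansion
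\[
q=\alpha+\sum_{k\ge1}\alpha_kH^{-k},\qquad H=h^{1/d}=Ce^{-i\tau z}(1+o(1)).
\]
Let $T=2\pi/\tau$ and $f_1(t)=e^{i\sigma T}f(t+T)$, and let $h_1$, $q_1$, $H_1$ be the shifts of $h$, $q$, $H$ by $T$. The function $f_1$ is radiationless, with the same $c_0$ and $c_d$. So $\Spec(f_1-f)\subset(-\sigma,\sigma)$.

Suppose that $f_1\ne f$, and let $\sigma-N$ be the larger of $\tp(f_1-f)$ and $\tp(\bar f_1-\bar f)$. Then $N>0$ and $h_1/h=1+O(e^{-Ny})$. Since $H_1/H\to1$, also $H_1/H=1+O(e^{-Ny})$, and hence $q_1-q=O(e^{-(N+\tau)y})$. It follows that
\[
(2\ka(D)-\alpha)(f_1-f)=(q_1-\alpha)(f_1-f)+(q_1-q)f=O(e^{(\sigma-N-\tau)y}).
\]
As $2\ka\ne\alpha$ on $(-\sigma,\sigma)$, we get $\tp(f_1-f)\le\sigma-N-\tau$. The same holds for $\bar f_1-\bar f$, contrary to the choice of $N$.

So $e^{i\sigma t}f$ has period $T$, and $f=\sum_{j=0}^dc_je^{-i(\sigma-j\tau)t}$. The equation $2\ka(D)f=F(f)$ says that \eqref{breather} solves \eqref{KG}.
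\end{proof}

\section{Spectral Estimate near a Solitary Wave}

In this section $a\in C^\infty(0,\infty)$, and we use the notation \eqref{QD}.

\subsection*{Regular intensities}

Put $\ka=\ka(\om)$. Direct calculation gives
\begin{equation}\label{Qprime}
Q'(s)=\frac\om\ka\Big(1-\frac{m^2b}{2\ka\om^2}\Big),\qquad\lim_{\nu\to0}\frac{\Delta(\nu)}{\nu^2}=-\frac{4\om}\ka\,Q'(s).
\end{equation}

\begin{lemma}\label{one}
The function $\Delta$ has at most one zero in $(0,m-\om]$.
\end{lemma}

\begin{proof}
By strict concavity, $S=\ka(\om+\nu)+\ka(\om-\nu)$ decreases strictly from $2\ka$ to $\sqrt{4\om(m-\om)}$. In particular $x_++x_-<0$. Using $\ka(\om-\nu)-\ka(\om+\nu)=4\om\nu/S$ to eliminate $\nu$, we write the equation $\Delta=0$ as
\[
\frac b2=\frac{S-2\ka}4+\frac{\om^2(S+2\ka)}{S^2+4\om^2}.
\]
The derivative of the right side in $S$ has the sign of $S^4+4\om^2(S^2+8\om^2)-16\ka\om^2S$. For $S^2>4\om(m-\om)$ we have $16\om^2\ka^2<S^2(S^2+8\om^2)$. Hence
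\[
16\ka\om^2S<4\om S^2\sqrt{S^2+8\om^2}\le S^4+4\om^2(S^2+8\om^2),
\]
and the derivative is positive.
\end{proof}

Put $\Lambda=\om+\la\Z$ if there is an internal frequency $\la$, and $\Lambda=\{\om\}$ otherwise. In the first case consider the following system for formal power series $p=\sum c_jX^j$ and $\tilde p=\sum\tilde c_jX^j$ with $c_0=\tilde c_0=c_1=1$:
\begin{equation}\label{formal}
\sum_j2\ka(\om+j\la)c_jX^j=a(sp\tilde p)\,p,\qquad\sum_j2\ka(\om-j\la)\tilde c_jX^j=a(sp\tilde p)\,\tilde p .
\end{equation}
Here $a$ is replaced by its Taylor series at $s$.

\begin{definition}
An intensity $s$ is \emph{regular} if $0<a(s)<2m$, $a'(s)Q'(s)\ne0$, and, when $\la$ exists, \eqref{formal} has no solution in polynomials of degrees $n$, $\tilde n$ with $\om+n\la\le m$ and $\om-\tilde n\la\ge-m$.
\end{definition}

The last condition is the Fermi golden rule at some finite order.

\begin{lemma}\label{regular}
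Nonresonant intensities are regular. Every interval on which $0<a<2m$ and $a'Q'\ne0$ contains a regular $s$ such that $m\notin\Lambda$ or $-m\notin\Lambda$.
\end{lemma}

\begin{proof}
Suppose that there is a polynomial solution as in the definition. Let $G$, $\tilde G$ be the left sides of \eqref{formal}. Then $G\tilde p=\tilde Gp$, and the leading coefficients give $\ka(\om+n\la)=\ka(\om-\tilde n\la)$. So $\om+n\la=\tilde n\la-\om$, that is, $\la=2\om/N$ for a positive integer $N$. This proves the first claim.

In the given interval, all irregular points therefore lie in the relatively closed sets
\[
E_N=\{s:\ 2\om/N\le m-\om,\ \Delta(2\om/N)=0\}.
\]
If both $\pm m$ lie in $\Lambda$, then $\om/m$ is rational, which happens for countably many $s$. If no $E_N$ has interior points, we conclude by Baire's theorem.

Suppose that $E_N$ contains an interval $J$. We may assume that $2\om/N<m-\om$ on $J$. There $sa'(s)=x_+x_-/(x_++x_-)$, with $\nu=2\om/N$, is an analytic function of $a(s)$. So $a$ is analytic on $J$. If $s\in J$ is irregular, then $a(sp\tilde p)=G/p$ for small complex $X$. Thus $a|_J$ is algebraic. Letting $X\to\infty$, we see that one of its branches tends to $2\ka((1+2n/N)\om)$ at infinity. An algebraic function has finitely many such limits. So only countably many $s\in J$ are irregular.
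\end{proof}

\subsection*{The estimate}

Fix a regular $s_0$. Let $\om_0$, $b$, $\la$, $\Lambda$ refer to $s_0$, and put $c=a(s_0)+b$. Choose an even real cutoff $\gamma$ which vanishes on $[-m,m]$ and increases strictly on $[m,\infty)$ to a limit $\gamma_\infty<|b|$ with $\gamma_\infty^2+c^2\ne b^2$. Put
\[
\ell=2\ka+i\gamma,\qquad T_0u=\ell(\om_0+D)u-cu-b\bar u .
\]
On pairs $(u,\bar u)$ the operator $T_0$ has the symbol
\[
M(\nu)=\begin{pmatrix}\ell(\om_0+\nu)-c&-b\\-b&\overline{\ell(\om_0-\nu)}-c\end{pmatrix},\qquad\det M(-\nu)=\overline{\det M(\nu)}.
\]
For $0\le\nu\le m-\om_0$ we have $\det M=\Delta$. For $m-\om_0<\nu\le m+\om_0$ exactly one diagonal entry is real, so $\det M\ne0$. For $\nu>m+\om_0$ we have $\Im\det M=c\,(\gamma(\om_0-\nu)-\gamma(\om_0+\nu))\ne0$ if $c\ne0$, and $\det M<0$ if $c=0$. Also $\det M(\infty)\ne0$. So $M$ is singular only on $Z=\{0,\pm\la\}$, where $Z=\{0\}$ if there is no $\la$. By Wiener's lemma,
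\begin{equation}\label{elliptic}
\|u\|_{L^q}\le C\|T_0u\|_{L^q},\qquad1\le q\le\infty,
\end{equation}
for $u\in L^q$ with spectrum in a fixed symmetric closed set disjoint from $Z$.

\begin{proposition}\label{key}
Let $\chi_0\in C_0^\infty(\R\setminus\Lambda)$. There are $\eta_0,C>0$ with the following property. Let $f=\sqrt{s_0}\,e^{-i\om_0t+v(t)}$, where $v$ is measurable, is affine near $+\infty$ and near $-\infty$, and
\[
\sup|\Re v|+\sup_{|t-t'|\le1}|v(t)-v(t')|\le\eta_0,\qquad\|\ell(D)f-F(f)\|_{L^2}+\|\gamma(D)f\|_{L^2}\le\eps\le\eta_0 .
\]
Then $\|\chi_0(D)f\|_{L^2}\le C\eps^{1/2}$.
\end{proposition}

\begin{proof}
It suffices to consider a sequence $f=f_n$ which satisfies the hypotheses with $\eta_0=\eta_{0,n}\to0$ and $\eps=\eps_n>0$, and to prove that $\|\chi_0(D)f\|_{L^2}=O(\eps^{1/2})$. We omit the index $n$.

If there is no $\la$, put $K=1$. Otherwise consider \eqref{formal} with $\ell(\om_0+j\la)$ and $\overline{\ell(\om_0-j\la)}$ in place of $2\ka(\om_0\pm j\la)$. This system has a unique formal solution. Indeed, at order one it gives $\tilde c_1=(\ell(\om_0+\la)-c)/b$, and at order $j\ge2$ it determines $c_j$, $\tilde c_j$ because $M(j\la)$ is invertible. By regularity there is $j_*\ge1$ such that
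\begin{equation}\label{fgr}
c_{j_*}\ne0,\ \ \om_0+j_*\la>m,\qquad\text{or}\qquad\tilde c_{j_*}\ne0,\ \ \om_0-j_*\la<-m .
\end{equation}
We put $K=j_*+1$.

Fix a small $\delta_0>0$ and define
\[
\begin{gathered}
V=\zeta_{\delta_0}(D)v,\qquad y=(\Re V',\Im V''),\\
N=\|y\|_{L^{2K}}+\|v-V\|_{L^{2K}},\qquad Y=N+\eps^{1/(2K)} .
\end{gathered}
\]
The number $N$ is finite, since $v$ is affine near $\pm\infty$ and $\Re v$ is bounded. We have no a priori bound for it. For $0<k\le K$ we write
\[
\varphi=O_k\qquad\text{if}\qquad\|\varphi\|_{L^\infty}\to0\quad\text{and}\quad\|\varphi\|_{L^{2K/k}}=O(Y^k),
\]
and we define $o_k$ in the same way with $o(Y^k)$. By H\"older's inequality, $O_k$ is $o_l$ for $l<k$, and $O_kO_l$ is $O_{\min(k+l,K)}$. These classes are preserved by bounded factors and by symbols from $\W$. We have $y=O_1$ and $v-V=O_1$, so $\chi(D)v=O_1$ for every cutoff $\chi$ vanishing near zero. The functions $\rho=\ell(D)f-F(f)$ and $\gamma(D)f$ are $o_K$.

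\smallskip
{\it Step 1: the linear approximation.}
Put $\mu=-\Im V'$, which tends to zero uniformly, and write
\[
v(t-\tau)-v(t)=i\mu(t)\tau+R(t,\tau).
\]
Then
\begin{equation}\label{R}
\|R(\cdot,\tau)\|_{L^{2K}}\le C(1+\tau^2)Y,\qquad\|R(\cdot,\tau)\|_{L^\infty}\le o(1)(1+|\tau|),\qquad|\Re R|\le C.
\end{equation}
We have $e^{i\mu\tau+R}=e^{i\mu\tau}+R+O((|\mu\tau|+|R|)|R|)$. Hence, for every cutoff $k$,
\begin{equation}\label{expand}
f^{-1}k(D)f=\big(k(\om_0+D)-k(\om_0)\big)v+k(\om_0+\mu)-k'(\om_0)\mu+o_1 .
\end{equation}

This also holds for $k=\ell$. Indeed, $\ell$ is the sum of a cutoff and a symbol $\ell_1\in\W$ supported near $\pm m$. Take $k\in C_0^\infty$ equal to $1$ near $\supp\ell_1$ and to $0$ near $\om_0$. By \eqref{expand}, $k(D)f=f\cdot(k(\om_0+D)v+o_1)$, and the second factor is $O_1$. It remains to note that the operator $\varphi\mapsto f^{-1}\ell_1(D)(f\varphi)$ tends to $\ell_1(\om_0+D)$ in norm on every $L^q$, by dominated convergence for its kernel.

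Now the equation $f^{-1}\ell(D)f=a(s_0e^{2\Re v})+\rho/f$ becomes
\begin{equation}\label{T0v}
T_0v=G+o_1,\qquad G=\big[a(s_0e^{2\Re V})-2b\Re V\big]-\big[\ell(\om_0+\mu)-\ell'(\om_0)\mu\big].
\end{equation}
The function $G$ is real, and $G'=o_1$. So \eqref{elliptic} gives
\begin{equation}\label{offZ}
\chi(D)v=o_1\qquad\text{for every cutoff $\chi$ vanishing near $Z$.}
\end{equation}
Apply $\zeta_{\delta_0}(D)$ to \eqref{T0v}, and take the derivative of the real part together with the imaginary part. With $x_e=(x_++x_-)/2$ and $x_o=(x_+-x_-)/2$, the result is
\[
\begin{pmatrix}x_e-2b&-x_o/\nu\\x_o/\nu&-x_e/\nu^2\end{pmatrix}\bigg|_{\nu=D}\,y=o_1 .
\]
This matrix is smooth on $[-\delta_0,\delta_0]$. Its determinant $-\Delta(\nu)/\nu^2$ does not vanish there, by \eqref{Qprime}. Hence $y=o_1$.

If there is no $\la$, we have shown that $N=o(Y)$. Then $Y=O(\eps^{1/2})$, and \eqref{expand} with $k=\chi_0$ finishes the proof. From now on $\la$ exists. Put $z=\zeta_{\delta_0}(D-\la)v$. By \eqref{offZ}, $z=\zeta_\delta(D-\la)z+o_1$ for each $\delta>0$. Therefore
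\begin{equation}\label{mono}
z(\cdot-\tau)=e^{i\la\tau}z+o_1\qquad\text{for each }\tau .
\end{equation}
By dominated convergence, $k(D)z^j=k(j\la)z^j+o_j$ for $k\in\W$ and $1\le j\le K$. In particular, \eqref{T0v} gives $\zeta_{\delta_0}(D-\la)\bar v=\tilde c_1z+o_1$. Together with \eqref{offZ}, this yields
\begin{equation}\label{Nz}
N\le C\|z\|_{L^{2K}}+o(Y).
\end{equation}

\smallskip
{\it Step 2: a slowly varying frame.}
By \eqref{offZ} and a diagonal argument, we can choose $\delta_n\to0$ so slowly that $\tilde V=\zeta_{\delta_n}(D)v$ satisfies $\tilde V-V=o_1$. Define $W$ and $u$ by
\[
e^W=\sqrt{s_0}\,e^{-i\om_0t+\tilde V},\qquad f=e^W(1+u).
\]
Then $u=v-V+o_1$ is $O_1$, and $u\in L^2\cap L^\infty$ for each $n$. We claim that for each $\delta>0$ and each smooth function $H$,
\begin{equation}\label{conc}
(1-\zeta_\delta(D\mp\om_0))e^{\pm W}=O_K,\qquad(1-\zeta_\delta(D))H(\Re\tilde V)=O_K .
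\end{equation}
Indeed, $e^{W(t-\tau)}=e^{W(t)}e^{i(\om_0+\tilde\mu(t))\tau}e^{\tilde R(t,\tau)}$, where $\tilde\mu=-\Im\tilde V'$ and $\tilde R$ satisfies \eqref{R}. As a function of $\tau$, $\tilde R$ has spectrum in $[-\delta_n,\delta_n]$. So for large $n$ the Taylor polynomial of $e^{\tilde R}$ of degree $K-1$ contributes nothing to \eqref{conc}. The remainder is $O(|\tilde R|^K)$ and contributes $O_K$. The other two cases are the same.

Let $\mathcal A\varphi=e^{-W}\ell(D)(e^W\varphi)$. By \eqref{conc} we have the following \emph{localization property}. Modulo $O_K$, the operator $\mathcal A$ and multiplication by $H(\Re\tilde V)$ enlarge the spectrum of a bounded sequence by an arbitrarily small amount. Multiplication by $e^{\pm W}$ does the same after a shift by $\pm\om_0$.

We expand $e^{-W}F(f)$ in powers of $u$ and $\bar u$, with real coefficients $H_{ij}=H_{ij}(\Re\tilde V)$. The equation becomes
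\begin{equation}\label{Tu}
Tu:=\mathcal Au-H_{10}u-H_{01}\bar u=(H_{00}-\mathcal A1)+\sum_{2\le i+j<K}H_{ij}u^i\bar u^j+O_K .
\end{equation}
As in Step 1, $T-T_0\to0$ in norm on every $L^q$. So \eqref{elliptic} holds for $T$ when $n$ is large. Moreover, for an even real cutoff $\chi$ and $k+\frac13\le K$,
\begin{equation}\label{comm}
\varphi=O_k\quad\Longrightarrow\quad[\chi(D),T]\varphi=O_{k+1/3}.
\end{equation}
To see this, put $m_\tau(t)=e^{W(t-\tau)-W(t)}$. Then
\[
[\chi(D),\mathcal A]\varphi(t)=\iint\check\chi(\tau')\check\ell(\tau)\big(m_\tau(t-\tau')-m_\tau(t)\big)\varphi(t-\tau-\tau')\,d\tau\,d\tau' .
\]
The difference in parentheses is bounded, and its $L^{2K}$ norm is at most $C|\tau'|(1+|\tau|)Y$. So its $L^{6K}$ norm is at most $C(|\tau'|(1+|\tau|)Y)^{1/3}$. This is integrable against the kernels, by \eqref{bessel}. The commutators with $H_{10}$ and $H_{01}$ are estimated in the same way.

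\smallskip
{\it Step 3: the spectrum concentrates at the harmonics.}
We prove, for $k=1,\frac43,\frac53,\dots,K$, that
\begin{equation}\label{Hk}
\chi(D)u=O_k\qquad\text{for every cutoff $\chi$ vanishing near }Z_k=\{j\la:\ j\in\Z,\ |j|<k\}.
\end{equation}
This holds for $k=1$. Assume it up to $k$, put $k'=k+\frac13$, and let $\chi$ vanish near $Z_{k'}\supset Z$. We may take $\chi$ even and real. With $\delta$ small depending on $\chi$, write
\begin{equation}\label{split}
u=\sum_{|j|<k}u_j+O_k,\qquad u_j=\zeta_\delta(D-j\la)u=O_{\max(|j|,1)} .
\end{equation}
Insert this in the sum in \eqref{Tu}. A product which contains the remainder is $O_{k'}$. Any other product of the $u_j$ and $\bar u_j$ has its spectrum near some point $J\la$, $J\in\Z$. If $|J|\ge k'$, the product is $O_{k'}$. If $|J|<k'$, then by localization its contribution to $\chi(D)Tu$ is $O_K$. So is the contribution of $H_{00}-\mathcal A1$. Thus $\chi(D)Tu=O_{k'}$.

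Take an even real cutoff $\tilde\chi$ which vanishes near $Z_{k'}$ and equals $1$ outside a neighborhood of $Z_{k'}$ whose closure misses $\supp\chi$. Then
\[
[\chi(D),T]u=[\chi(D),T]\tilde\chi(D)u+\chi(D)T(1-\tilde\chi(D))u=O_{k'},
\]
by \eqref{comm}, the induction hypothesis, and localization. Hence $T\chi(D)u=O_{k'}$, and \eqref{elliptic} for $T$ gives \eqref{Hk} for $k'$.

\smallskip
{\it Step 4: one harmonic radiates.}
We now have \eqref{split} with $k=K$. A change of $\delta$ alters $u_j$ by $O_K$. We claim that
\begin{equation}\label{cj}
u_j=c_jz^j+o_j,\qquad\overline{u_{-j}}=\tilde c_jz^j+o_j,\qquad1\le j<K .
\end{equation}
For $j=1$ this was shown in Step 1. For $j\ge2$, apply $\zeta_\delta(D-j\la)$ to \eqref{Tu} and to its conjugate. By localization and $T-T_0\to0$, the left sides form the vector $M(D)(u_j,\overline{u_{-j}})+o_j$.

On the right, only products with spectrum near $j\la$ contribute, modulo $O_K$. A product with a factor whose spectrum is near a point $l\la\le0$ is $O_{j+1}$, hence $o_j$. In the remaining products we may replace the coefficients by their values at $\Re\tilde V=0$ and use \eqref{cj} for smaller $j$. Since $M$ is invertible near $j\la$, the consequence of \eqref{mono} noted above lets us replace $M(D)^{-1}$ by $M(j\la)^{-1}$. We arrive at the recursion which defines $c_j$ and $\tilde c_j$. This proves \eqref{cj}.

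Suppose that the first alternative in \eqref{fgr} holds; the second is treated in the same way with $u_{-j_*}$. Since $\gamma\ne0$ near $\om_0+j_*\la$, the part of $f$ with spectrum near this point is $O_K$. As $1+u=e^{-W}f$, localization gives $u_{j_*}=O_K$. By \eqref{cj}, $z^{j_*}=o_{j_*}$, so $z=o_1$. Then $N=o(Y)$ by \eqref{Nz}, and hence $Y^K=O(\eps^{1/2})$. Finally, \eqref{split} with $k=K$ and localization give $\chi_0(D)f=O_K$, which is the required bound.
\end{proof}

\section{Absence of Drift}

We return to the trace $f$ of a finite energy solution, with $g=F(f)$ and $a\in C^\infty(0,\infty)$.

\begin{lemma}\label{glue}
Let $s_0$ be regular, and let $E$ be a compact set disjoint from $\Lambda$. For all small $\eta>0$ the following holds. Let $I=[t_1,t_2]$ run through a sequence of intervals with $t_1\to\infty$, on which $||f|^2-s_0|\le\eta$. Assume that all limit traces along times from these intervals are solitary with positive frequency. Then, for each $\chi\in C_0^\infty$ supported in $E$,
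\[
\|\chi(D)f\|_{L^2(I)}+\|\chi(D)g\|_{L^2(I)}\to0 .
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that $f(t_i+\cdot)\to\beta_i$ for $i=1,2$. Put $S_i=\beta_i(\cdot-t_i)$. Let $f^\sharp$ equal $S_1$ for $t<t_1$, $f$ on $I$, and $S_2$ for $t>t_2$. Put
\[
e_i(t)=\int\check\ell(t-t')\,(f-S_i)(t')\,dt',
\]
where the integral is over the side of $t_i$ which does not contain $t$. Integration by parts, with \eqref{bessel} and \eqref{34}, gives $|e_i(t)|\le C(1+|t-t_i|)^{-3/4}$. Also $e_i(t_i+\tau)\to0$ for each $\tau$. So $e_i\to0$ in $L^2(\R)$.

The function $\ell(D)f^\sharp$ differs by $\pm e_1\pm e_2$ from $\ell(D)f$ on $I$, and from $\ell(D)S_i=F(S_i)$ on the two half-lines. By Lemma~\ref{linear}, $\ell(D)f-F(f)\in L^2(\R)$. Hence $\ell(D)f^\sharp-F(f^\sharp)\to0$ in $L^2(\R)$. In the same way $\gamma(D)f^\sharp\to0$ in $L^2(\R)$.

By the assumption on limit traces, $f^\sharp$ has the form required in Proposition~\ref{key}, with the oscillation bound $O(\eta)+o(1)$. Take $\chi_0=1$ on $E$. We get $\chi(D)f^\sharp\to0$ in $L^2(\R)$, and then, by the equation, $\chi(D)F(f^\sharp)\to0$ in $L^2(\R)$. The kernel of $\chi(D)$ decays rapidly, so on $I$ we may replace $f^\sharp$ by $f$.
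\end{proof}

\begin{proof}[Proof of the positive part of Theorem~\ref{nodrift}]
By Lemma~\ref{limit}, all limit traces are solitary. Suppose that $|f(t)|^2$ has no limit. Then every $s$ in an open interval $J_0$ is the intensity of a limit trace, so $0<a\le2m$ on $J_0$. For $s_0\in J_0$ and small $\eta$ there are \emph{crossings} $I=[t_1,t_2]$ with $t_1\to\infty$: here $|f(t_1)|^2=s_0$, and $t_2$ is the first later time with $||f|^2-s_0|=\eta$. Passing to a subsequence, we assume that $f(t_i+\cdot)$ converge. The two limits have intensities $s_1=s_0$ and $s_2=s_0\pm\eta$. We write $[\,\cdot\,]$ for the value of a quantity on the second limit minus its value on the first.

Since \eqref{degenerate} with $q=0$ is excluded, $a<2m$ on a subinterval of $J_0$. Suppose that $a=2\ka(\om)$ is constant there, and take the crossings inside it. By \eqref{test}, $P=\int\psi e^{-\ka(\om)|x|}dx$ satisfies $\ddot P+\om^2P=0$ on $I$. So $|\dot P|^2+\om^2|P|^2$ is constant on $I$. Its values at $t_i$ tend to $2\om^2s_i/\ka(\om)^2$, a contradiction.

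Otherwise, since $Q$ is constant on no interval, $a'Q'\ne0$ on a smaller subinterval. By Lemma~\ref{regular} it contains a regular $s_0$ for which one of the thresholds, say $m_*\in\{\pm m\}$, is not in $\Lambda$. Put $m'=-m_*$. Near a solitary trace, $\Im(\bar f(t)f(t+1/m))$ is close to $-s\sin(\om/m)$. So on late crossings the sign of the frequency does not change. Passing to a subsequence and replacing $\psi$ by $\bar\psi$ if necessary, we assume that it is positive. Let $E=[m_*-\delta,m_*+\delta]$ be disjoint from $\Lambda$, and take $\eta$ so small that Lemma~\ref{glue} applies and the frequencies of the two limits lie outside $E$.

Put $h=(D-m')f$. Since $\bar fg$ is real, $\Im(\bar hg)=\partial_tU(f)$. Thus
\begin{equation}\label{balance}
\int_I\Im(\bar hg)\,dt\to[U].
\end{equation}
Choose real $\tilde\varphi,\varphi\in C_0^\infty$ such that $\tilde\varphi=1$ near the closure of $[-m,m]\setminus E$, $\varphi=1$ near $\supp\tilde\varphi$, and $\supp\varphi$ is an interval which does not contain $m_*$. Write $g=g_1+g_2$ with $g_1=\varphi(D)g$.

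\smallskip
{\it The term $g_2$.}
Each of $1-\varphi$ and $1-\tilde\varphi$ is the sum of a function supported in $E$ and a cutoff vanishing near $[-m,m]$. By Lemmas \ref{linear} and \ref{glue}, $g_2$ and $(1-\tilde\varphi(D))h$ tend to zero in $L^2(I)$. The remaining product $\overline{\tilde\varphi(D)h}\,g_2$ is bounded and has no spectrum near zero. So it has a primitive obtained by applying a symbol from $\W$ to it. This primitive tends to zero at $t_i$, because $g_2(t_i+\cdot)\to0$ locally uniformly. Hence $\int_I\bar hg_2\,dt\to0$.

\smallskip
{\it The term $g_1$.}
We have
\[
\Im(\bar hg_1)=-\partial_t\Re(\bar fg_1)+\Im\big(\bar f(D-m')g_1\big),\qquad(D-m')g_1=k_1(D)f+k_2(D)r,
\]
where $k_1=2(\nu-m')\varphi\ka$ and $k_2=(\nu-m')\varphi\mathbf1_{|\nu|>m}$. The integral of the total derivative tends to $-[2\ka s]$.

The symbol $k_2$ is real, Lipschitz and piecewise smooth, with $\check k_2=O(\tau^{-2})$. So $k_2(D)(\mathbf1_If)$ differs from $\mathbf1_Ik_2(D)f$ by $O((1+\operatorname{dist}(t,\partial I))^{-1})$. Since $k_2(D)f$ and $r$ lie in $L^2(\R)$,
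\[
\int_I\bar f\,k_2(D)r\,dt=\int_\R\overline{k_2(D)(\mathbf1_If)}\;r\,dt\to0 .
\]
The symbol $k_1$ is real, with $\check k_1=O(|\tau|^{-5/2})$. So the function
\[
\Pi(t)=\Im\int\check k_1(\tau)\int_0^\tau\bar f(t+\tau')f(t+\tau'-\tau)\,d\tau'\,d\tau
\]
is well defined, and $\dot\Pi=-2\Im(\bar fk_1(D)f)$. On a solitary trace $\Pi=-sk_1'(\om)$. By dominated convergence,
\[
\int_I\Im(\bar fk_1(D)f)\,dt\to\tfrac12[sk_1'(\om)]=[\ka s-(\om-m')Q].
\]

Now \eqref{balance} gives $\mathcal J(s_1)=\mathcal J(s_2)$, where
\[
\mathcal J(s)=U(\sqrt s)+\ka s+(\om-m')Q
\]
is the energy of the wave minus $m'$ times its charge. Since $dU=-\ka\,ds$ and $s\,d\ka=-Q\,d\om$, we have $\mathcal J'=(\om-m')Q'\ne0$ near $s_0$. For small $\eta$ this is a contradiction.

So $|f(t)|^2$ has a limit $s_+$. If $s_+=0$, then $\Psi(t)\to0$ in $\E_F$. Otherwise $s_+$ determines the frequency of limit traces up to its sign, and the sign is eventually constant, as above. Put $\theta_+=-\arg f$, with a continuous branch for large $t$. Lemma~\ref{limit} gives \eqref{single}, and $\theta_+(t+1)-\theta_+(t)\to\om_+$.
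\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts 1 and 2, and of Corollary~\ref{generic}]
Part 2 is Proposition~\ref{classify}, applied to the trace of the breather. By the same proposition, each limit trace is solitary or is the trace of a breather. So Lemma~\ref{limit} gives the convergence to the union. If an analytic $a$ satisfies \eqref{degenerate} on an interval, then it does so everywhere and tends to $2m$, contrary to \eqref{below}. Hence Theorem~\ref{nodrift} applies and gives part 1. For the corollary, use Lemma~\ref{somewhere} in place of Proposition~\ref{classify}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scatter}]
We may assume that $\om_+>0$. A subscript $>$ denotes multiplication by $\mathbf1_{t>0}$. Lemma~\ref{glue} applies at both thresholds and to all late intervals. So $\chi(D)f\in L^2(0,\infty)$ for $\chi$ supported near $\pm m$, and $\hat f_>$ is square integrable near $\pm m$.

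Let $\mathcal H^\pm$ consist of the functions whose Fourier transforms lie in $L^2(\varpi^{\pm1}d\nu)$, where $\varpi=1+|\nu^2-m^2|^{-1/2}$. These are Muckenhoupt $A_2$ weights, so the Hilbert transform is bounded in both spaces \cite{HMW}. Hence multiplications by $\mathbf1_{t>T}$ are uniformly bounded in $\mathcal H^\pm$, and by density they tend to zero strongly as $T\to\infty$.

Let $f^0$ be the trace of the free solution with the same initial state. Its Fourier representation shows that $f^0\in\mathcal H^-$, so $f^0_>\in\mathcal H^-$. The Fourier--Laplace transform of \eqref{KG} gives
\[
\hat g_>=2\sqrt{m^2-\nu^2}\,(\hat f_>-\hat f^0_>),\qquad\Im\nu>0 .
\]
Near $\pm m$ the right side converges in $L^1$ as $\Im\nu\to0$, and its limit lies in $L^2(\varpi\,d\nu)$. Outside any neighborhood of $[-m,m]$, $\hat g_>$ is square integrable by Lemma~\ref{linear}. Therefore $g_>=g_0+g_1$, where $g_1\in\mathcal H^+$ and $g_0=\varphi(D)g_>$ with some $\varphi\in C_0^\infty(-m,m)$, $\varphi(\om_+)=1$.

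The odd part of $\psi$ is free. For the even part let $P=\int\psi\cos\xi x\,dx$ and $\mathcal B(t)=e^{i\nu t}(\dot P-i\nu P)$, where $\nu=\pm\sqrt{m^2+\xi^2}$. The norm of $\mathcal B$ in $L^2(d\xi)$, summed over both signs, is equivalent to the $\E$-norm. For free solutions $\mathcal B$ is constant, while in our case $\dot{\mathcal B}=e^{i\nu t}g$. Since $d\xi\le C\varpi\,|d\nu|$, the integral $\int_0^te^{i\nu t'}g_1\,dt'$ converges in $L^2(d\xi)$ as $t\to\infty$. The function $e^{i\nu t}g_0$ has the primitive
\[
-ie^{i\nu t}(\nu-D)^{-1}g_0(t)=e^{i\nu t}\,\frac{2\ka(\om_+)f(t)}{i(\nu-\om_+)}+\frac{o(1)}{|\nu|},
\]
uniformly in $\nu$. Up to $o(1)$ in $L^2(d\xi)$, this is the value of $\mathcal B$ for the state $e^{-i\theta_+(t)}\Phi_+$. So the value of $\mathcal B$ for $\Psi(t)-e^{-i\theta_+(t)}\Phi_+$ converges in $L^2(d\xi)$. Its limit defines the even part of $\Psi_{\rm free}$.
\end{proof}

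\section{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Choose $\sigma\in(0,m)$ with $2\ka(\sigma)=\alpha$. Put $\ka_1=\ka(\sigma/3)$, $\ka_3=\ka(\sigma)$, and
\[
a(s)=2\ka_3+\frac{7(\ka_1-\ka_3)}{2(1+y)},\qquad\text{where }y\ge0\text{ solves }y(1+y)^2=s .
\]
This function is analytic on $[0,\infty)$ and decreases strictly to $\alpha$, so \eqref{below} holds. Let $X=\cos(\sigma t/3)$ and $f=X+X^3=\frac74\cos(\sigma t/3)+\frac14\cos\sigma t$. Then
\[
2\ka(D)f=2\ka_3(X+X^3)+\tfrac72(\ka_1-\ka_3)X=a(f^2)f .
\]
So $\psi=\frac74e^{-\ka_1|x|}\cos(\sigma t/3)+\frac14e^{-\ka_3|x|}\cos\sigma t$ is a breather.
\end{proof}

\begin{proof}[Proof of the last claim of Theorem~\ref{nodrift}]
By scaling, let $m=1$. Take an even $V\in C^\infty(\R)$ such that $V=0$ on $[-1,1]$, $V'>0$ on $(1,\infty)$, $V(r)\ge r^2$ for large $r$, and $V$ is analytic on no subinterval of $(1,\infty)$. Let $U(\psi)=V(|\psi|)-|\psi|^2$, so that $a=2$ on $[0,1]$.

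By Lemma~\ref{somewhere}, a radiationless $\beta$ of nonconstant modulus would satisfy $|\beta|\le1$. Then $\ka(D)\beta=\beta$, and $\beta$ would be constant. So every solution converges to $\bS$.

Consider the real solution with $\psi(x,0)=0$ and $\dot\psi(x,0)=v_0e^{-|x|}$, where $v_0>0$ is small. Put $P=\int\psi e^{-|x|}dx$ and $H=V'(f)\mathbf1_{t>0}$. Energy conservation reads
\[
\|\dot\psi\|_{L^2}^2+\|\psi'+\psi\sgn x\|_{L^2}^2+2V(f)=v_0^2 .
\]
Since $2(P-f)=\int(\psi'\sgn x+\psi)e^{-|x|}dx$, we get $|f-P|\le v_0/2$. Also $|\dot P|\le v_0$ and $|f|\le2$. By \eqref{test} and the Laplace transform, for $t>0$,
\[
\ddot P=-H,\qquad f=P-k*H,\qquad k(t)=\frac1\pi\int_1^\infty\frac{\sqrt{\nu^2-1}}{\nu^2}\sin\nu t\,d\nu=O((1+t)^{-3/2}).
\]
Here $k$ is supported in $t\ge0$ and has the Laplace transform $\frac12(1+\sqrt{1+p^2})^{-1}$.

Suppose that $P(t_0)=0$ and $\dot P(t_0)=v>0$, as is the case for $t_0=0$. As $H=0$ while $|P|\le1/2$, we have $H=0$ on $(t_0-1/(2v),t_0)$. So the times before $t_0$ contribute $O(v^{1/2})$ to $k*H$ at all later times.

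Let $t_*$ be the first time after $t_0$ at which $P=1$ or $\dot P=v/2$. Then $t_*-t_0\le2/v$. On $[t_0,t_*]$ we have $0\le H\le C|f-P|^5$, since $V$ is flat at $1$. The maximum $d\le v_0/2$ of $|f-P|$ on this interval thus satisfies $d\le Cv^{1/2}+Cd^5$, and so $d\le C'v^{1/2}$. Hence $\dot P(t_*)\ge v-Cv^{3/2}>v/2$, and $P(t_*)=1$.

The function $P$ is concave while it is positive. If $\dot P$ stayed nonnegative, $P$ would increase to a limit $P_\infty>1$ and $H$ would be integrable. Then $k*H\to0$ and $H\to V'(P_\infty)>0$, which is absurd. So $P$ returns to zero with a negative slope, and by symmetry the argument repeats.

Each such excursion takes a time of at least $2/v_0$. Therefore $\liminf|f|\le v_0/2$ and $\limsup|f|\ge1-v_0/2$ as $t\to\infty$. The solution drifts along $\bS$ forever.
\end{proof}

\end{document}
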